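\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\tens{\mathop{\otimes}}
\def\extd{{\rm d}}
\def\id{{\rm id}}
\def\ev{{\rm ev}}
\def\gr{{\rm gr}}
\def\V{\mathbf{V}}
\def\cF{\mathcal{F}}
\def\pf{\noindent{\bf Proof:}\quad}
\def\epf{\quad$\square$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{The Leray spectral sequence of an arbitrary differentiable map
for noncommutative de~Rham cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the fibration hypothesis from the noncommutative Serre spectral
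sequence of Beggs and Brzezi\'nski. If the forms on an algebra $B$ are flat
right $B$-modules, then every differentiable map $B\to X$ has higher direct
image functors on modules with flat connection, and a Leray spectral
sequence. The zeroth direct image is right adjoint to the pull back, and for
a fibration we recover the fibre cohomology and the Serre spectral sequence.
There is also a spectral sequence for a composite of two maps. An example
shows that flatness cannot be omitted, even for fibrations. Finally, for a
large class of quantum homogeneous spaces and for every bicovariant calculus,
we show that all equivariant differentiable maps with such a base are
fibrations.
\end{abstract}

\section{Introduction}
We set out to do three things:

\smallskip\noindent
1) Define the higher direct images of a module with flat connection along an
arbitrary differentiable map of noncommutative algebras.

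\noindent
2) Prove a Leray spectral sequence for every such map, which is the Serre
spectral sequence when the map happens to be a fibration.

\noindent
3) Show that equivariant maps whose base is a quantum homogeneous space are
fibrations, whichever bicovariant calculus is used.

\smallskip
In topology, Serre's spectral sequence needs a fibration, while Leray's needs
only a continuous map. The cohomology of the fibre over a point is then
replaced by that of the inverse images of its neighbourhoods.

For noncommutative algebras, Beggs and Brzezi\'nski \cite{BB} proposed modules
with flat connection as a substitute for sheaves. They constructed the Serre
spectral sequence of a {\em differential fibration}
\cite[Theorem~5.4]{BB}, and suggested that more general sequences of Leray
type should exist. Beggs and Masmali \cite{BMas} allowed coefficients in a
flat module with flat connection on the total algebra (see also
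\cite[Chapter~4]{BMaj}), and Beggs and Blake \cite{BBl} replaced the algebra
map by a bimodule. All these results assume the fibration condition. It
already fails for the inclusion of a point in a line, where the fibre
cohomology carries no connection at all.

Here we assume only that each $\Omega^pB$ is a flat right $B$-module. For
every differentiable $\iota:B\to X$ and every $X$-module $E$ with flat
connection we construct $B$-modules $R^q_\iota E$ with flat connection, and a
spectral sequence (Theorem~\ref{leray})
\[
E_2^{p,q}\,=\,H^p(B;R^q_\iota E)\ \Longrightarrow\ H^{p+q}(X;E)\ .
\]
There is no condition on $\iota$, on the calculus of $X$, or on the module
$E$. The functor $R^0_\iota$ is right adjoint to the pull back of connections,
and each $R^q_\iota$ is determined by a universal property. In the situations
of \cite{BB,BMas,BBl} we recover the spectral sequences given there, and for a
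map of finite posets we recover the classical direct images.
Theorem~\ref{composite} is a relative version, for a composite of two maps.
Flatness of the forms on the base is an explicit hypothesis in
\cite{BMas,BBl}. It is used tacitly in \cite{BB}, and Example~\ref{nonflat}
shows that the theorem there needs it.

The method is to approximate the de Rham complex of $E$ by a universal flat
superconnection on the base. This idea has several ancestors. For a smooth
commutative base it is close to Grothendieck's linearisation of differential
operators \cite{Gro} and to Hartshorne's use of formal completions \cite{Har},
and the connection on fibre cohomology goes back to Katz and Oda \cite{KO}.
Superconnections \cite{Qui} over differential graded algebras are the
(quasi-)cohesive modules of Block \cite{Blo}; the explicit push forward in
\cite{BenB} is for maps along which the forms are obtained by extension of
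scalars. Approximation by an adjoint functor, and totalisation by products,
belong to Koszul duality of the second kind: see Positselski
\cite{Pos1,Pos2}, and Guan and Lazarev \cite{GL} for cofree constructions over
a field. What we add is that flatness alone, with no Koszul or finiteness
condition, makes the approximation exact and makes it agree with the fibre
cohomology of a fibration. This is what gives the spectral sequences.

The last section concerns the other main result of \cite{BB}. Theorem~10.5
there says that $X^{{\rm co}H}\to X$ is a fibration, if $H$ is a quotient Hopf
algebra of $X$ with a normalised integral and the bicovariant calculi satisfy
a `condition K'. In Theorem~\ref{equivariant} condition K disappears, the base
need not come from a quotient Hopf algebra, and the total algebra can be any
differentiable comodule algebra which receives an equivariant map from the
base. We also show that the second page is a tensor product when the isotropy
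is connected.

We work with unital algebras over a field $k$. A calculus $\Omega^*A$ is a
differential graded algebra generated by $\Omega^0A=A$, and an algebra map
$\iota$ is differentiable if it extends to a map $\iota_*$ of calculi. As in
\cite{BB}, ${}_A\cF$ is the category of left $A$-modules $E$ with a flat
connection $\nabla:E\to\Omega^1A\tens_AE$. The cohomology of
$\Omega^*A\tens_AE$, with differential
$\nabla^{[p]}(\omega\tens e)=\extd\omega\tens e+(-1)^p\omega\wedge\nabla e$,
is written $H^*(A;E)$. Antipodes are bijective. References to \cite{BB} use
the numbering of the arXiv version.

\section{Modules over the calculus of the base}
All that the base sees of a map $B\to X$ is the action of its own forms on the
de Rham complex upstairs, so we begin with such actions. Write
$\Omega=\Omega^*B$. Until the end of Section~\ref{seccalc}, except in
Example~\ref{nonflat}, we assume that
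\begin{equation}\label{flat}
\mbox{each $\Omega^p$ is flat as a right $B$-module.}
\end{equation}
This holds, for instance, for universal calculi, for left or right covariant
calculi on Hopf algebras, and for all calculi on semisimple algebras. It makes
${}_B\cF$ an abelian category, with kernels and cokernels calculated on the
underlying $B$-modules.

\subsection{Fibred modules}
An unqualified {\em module} is a $\mathbb Z$-graded differential graded left
$\Omega$-module, and morphisms have degree zero. A homotopy is a map $h$ of
degree $-1$ with $h(\omega m)=(-1)^{|\omega|}\omega\,h(m)$, and $[M,N]$ is the
space of homotopy classes of morphisms. We write $M\langle n\rangle$ for $M$
with all degrees raised by $n$, and with the same action and differential.

For a graded left $B$-module $V$ put $TV=\Omega\tens_BV$. If $L\in{}_B\cF$ is
placed in degree zero, then $TL$ is a module with differential $\nabla^{[*]}$.

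\begin{defin}
For a module $M$ put $F^pM=\Omega^{\ge p}M$ and $\gr^pM=F^pM/F^{p+1}M$. Then
$\overline M=\gr^0M$ is a complex of left $B$-modules, with differential
$\bar\extd$, and there are surjections
\[
\Theta_p:\Omega^p\tens_B\overline M\to\gr^pM\ ,\qquad
\omega\tens[m]\mapsto[\omega m]\ .
\]
We call $M$ {\em fibred} if it is bounded below and every $\Theta_p$ is
bijective. This condition also makes sense for graded $\Omega$-modules without
differential.
\end{defin}

If $M$ is bounded below, then the filtration is finite in each degree.

\begin{example}\label{derham}
For a differentiable $\iota:B\to X$ and $E\in{}_X\cF$, the complex
$M=\Omega^*X\tens_XE$ is a module through $\iota_*$. If $E=X$ then $\gr^pM$ is
the complex $\Xi_p^*X$ of \cite{BB}, and $M$ is fibred exactly when $\iota$ is
a differential fibration. It is shown in \cite{BMas} that $M$ is fibred if
$\iota$ is a differential fibration and $E$ is a flat $X$-module. The bimodule
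fibre bundles of \cite{BBl} also give fibred modules, by their definition.
\end{example}

The next result is the argument of \cite{BB,BMas,BBl} in this language.

\begin{propos}\label{serre}
If $M$ is fibred, then each $H^q(\overline M)$ has a natural flat connection,
and the filtration gives a spectral sequence converging to $H^*(M)$, with
$E_1^{p,q}=\Omega^p\tens_BH^q(\overline M)$ and
$E_2^{p,q}=H^p(B;H^q(\overline M))$.
\end{propos}
\pf The map $\Theta_p$ takes $(-1)^p\id\tens\bar\extd$ to the differential of
$\gr^pM$, so (\ref{flat}) gives $E_1$. Let $\nabla$ be
$\extd_1:E_1^{0,q}\to E_1^{1,q}$. For $m\in M^q$ with $\extd m\in F^1M$ and
$\omega\in\Omega^p$, the Leibniz rule for $\extd(\omega m)$ gives
\[
\extd_1(\omega\tens[m])\,=\,\extd\omega\tens[m]+(-1)^p\omega\wedge\nabla[m]\ .
\]
Thus $\nabla$ is a connection and $\extd_1=\nabla^{[p]}$. It is flat because
$\extd_1^2=0$. The sequence converges as the filtration is finite in each
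degree.\epf

\subsection{Taking a fibred module apart}
A fibred module need not be isomorphic to $T\overline M$, even if the
differential is ignored. However it can be built from pieces of two simple
kinds.

\begin{lemma}\label{inj}
Let $f:N\to M$ be a morphism of fibred modules with
$\bar f:\overline N\to\overline M$ injective. Then $f$ is injective, $M/fN$ is
fibred, and $0\to\overline N\to\overline M\to\overline{M/fN}\to0$ is exact.
\end{lemma}
\pf By (\ref{flat}), $\gr^pf=\id\tens\bar f$ is injective for all $p$. Hence
$f^{-1}(F^pM)=F^pN$, and $f$ is injective because the filtrations are finite
in each degree. It follows that $\gr^p(M/fN)$ is the cokernel of $\gr^pf$,
which is $\Omega^p\tens_B(\overline M/\bar f\,\overline N)$.\epf

For a graded left $B$-module $U$, define a module $G(U)=TU\oplus sTU$, where
$sTU$ is a copy of $TU$ with degrees raised by one. The action on $TU$ is the
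given one, and for $y\in TU$,
\[
\extd y=sy\ ,\qquad \extd(sy)=0\ ,\qquad
\omega\,sy=(-1)^{|\omega|}\big(s(\omega y)-\extd\omega\,y\big)\ .
\]
Every $B$-linear map $U\to M$ of degree zero extends uniquely to a morphism
$G(U)\to M$.

\begin{lemma}\label{Glemma}
If $U$ is bounded below, then $G(U)$ is contractible and fibred, and
$\overline{G(U)}=U\oplus sU$. If $U$ is free on homogeneous elements $u_i$,
then the $u_i$ and $su_i$ form a basis of $G(U)$ as a graded $\Omega$-module.
\end{lemma}
\pf A contraction is given by $h(y)=0$ and $h(sy)=y$. The formula for the
action gives the last statement. It also shows that
$F^pG(U)=F^pTU\oplus sF^pTU$, and that
$\Theta_p(\omega\tens su)=(-1)^p[s(\omega\tens u)]$, so $\Theta_p$ is
bijective.\epf

\begin{propos}\label{apart}
Let $M$ be fibred and zero in degrees less than $n$. There are exact sequences
of fibred modules
\[
0\to TL\langle n\rangle\to M\to M'\to0\ ,\qquad
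0\to G(U)\to M'\to M''\to0\ ,
\]
where $L=H^n(\overline M)$ and $M''$ is zero in degrees less than $n+1$. Both
remain exact on applying $\overline{(\ \cdot\ )}$. In particular
$H^q(\overline M)\cong H^q(\overline{M''})$ in ${}_B\cF$ for $q>n$.
\end{propos}
\pf We have $F^1M^n=0$ and $F^2M^{n+1}=0$. So $L$ is a subspace of $M^n$, the
term $E_1^{1,n}=\Omega^1\tens_BL$ is a subspace of $M^{n+1}$, and with these
identifications $\extd x=\nabla x$ for $x\in L$. Thus the action gives a
morphism $TL\langle n\rangle\to M$. Lemma~\ref{inj} applies to it, and its
cokernel $M'$ has $\overline{M'}=\overline M/L$.

Now $\bar\extd$ is injective on $U=(M')^n$. Hence the morphism $G(U)\to M'$
induces an injection $U\oplus sU\to\overline{M'}$. Apply Lemma~\ref{inj} again,
and let $M''$ be the cokernel.\epf

\subsection{Example: Why flatness is needed}
\begin{example}\label{nonflat}
Let $B=k[x]/(x^2)$ and $\Omega=B\oplus k\,\extd x$, with
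$x\,\extd x=\extd x\,x=0$ and $\Omega^2=0$. Take the free $B$-module $By$ in
degree zero. In $G(By)$ the element $\extd(xy)$ spans a submodule, and the
quotient $N$ has basis
\[
y\ ,\quad xy\ ,\quad \extd y\ ,\quad \extd x\,y=-x\,\extd y\ ,\quad
\extd x\,\extd y\ .
\]
Let $\Omega$ act on the right of $N$ through the augmentation $\Omega\to k$.
The square zero extension $\Omega^*X=\Omega\oplus N$ is a calculus on
$X=B\oplus N^0$.

Here $F^2=0$, the space $F^1$ has basis
$\extd x,\ \extd x\,y,\ \extd x\,\extd y$, and $\Xi_0^*X$ has basis
$1,x,y,xy,\extd y$. As $\Omega^1\tens_BW\cong W/xW$ for any $B$-module $W$, the
map $\Theta_1$ is bijective. So $B\to X$ is a differential fibration.

However $H^0(\Xi_0^*X)=B\oplus ke$, where $e=xy$ satisfies $xe=0$. Any
connection on this module would give
$0=\nabla(xe)=\extd x\tens e\neq0$. Thus without (\ref{flat}) the second page
in \cite[Theorem~5.4]{BB} need not be defined.
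\end{example}

\section{Superconnections}
For a general module, $\overline M$ is the wrong thing to take as the fibre.
We shall replace $M$ by the best possible approximation of the form $TV$, and
use $V$ instead.

\subsection{The universal superconnection}
\begin{defin}
A (flat) {\em superconnection} is a graded left $B$-module $V$, together with
a differential $D$ which makes $TV$ a module. A {\em strict map} $f:V\to W$ is
a $B$-linear map of degree zero for which $Tf=\id\tens f$ is a morphism.
\end{defin}

On $V$ we write $D=\sum_{i\ge0}D_i$, where
$D_i:V^n\to\Omega^i\tens_BV^{n+1-i}$, and regard $V$ as the complex
$\overline{TV}$ with differential $D_0$. If $V$ is bounded below then $TV$ is
fibred. In that case the connection on $H^q(V)$ is induced by $D_1$, and
$D^2=0$ gives
\begin{equation}\label{D1}
D_1D_0\,=\,(\id\tens D_0)D_1\ .
\end{equation}

By (\ref{flat}) the functor $T$ is exact. So a graded $B$-submodule
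$W\subset V$ with $DW\subset TW$ is a superconnection, which we call a
{\em subobject}. Sums of subobjects, quotients by subobjects, and kernels and
images of strict maps are again superconnections.

\begin{theorem}\label{universal}
For every module $M$ there are a superconnection $\V M$ and a morphism
$\ev:T\V M\to M$ such that every morphism $TV\to M$, with $V$ a
superconnection, is $\ev\circ Tf$ for a unique strict map $f:V\to\V M$. If $M$
is zero in degrees less than $n$, then so is $\V M$.
\end{theorem}
\pf The first part follows the usual proof of the adjoint functor theorem.
Call a superconnection small if its cardinality is at most
$\max(|\Omega|,\aleph_0)$. Every superconnection $V$ is the directed union of
its small subobjects. Indeed, start with finitely many homogeneous elements.
For each of them, say $v$, adjoin the finitely many homogeneous elements of $V$
which occur in some expression for $Dv$. After repeating this countably often,
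the $B$-span of the resulting set is a small subobject.

Choose representatives $(V_\alpha,g_\alpha)$ for the set of isomorphism classes
of pairs consisting of a small superconnection and a morphism
$g_\alpha:TV_\alpha\to M$. Put $U=\bigoplus V_\alpha$, with the resulting
morphism $g:TU\to M$. Let $K$ be the sum of all subobjects $W\subset U$ with
$g(TW)=0$. Define $\V M=U/K$, and let $\ev$ be induced by $g$. By construction,
\begin{equation}\label{nosub}
\mbox{the only subobject $W\subset\V M$ with $\ev(TW)=0$ is zero.}
\end{equation}
Applying (\ref{nosub}) to the image of the difference of two strict maps gives
the uniqueness of $f$. For small $V$ the existence of $f$ is built into the
definition. In general, the maps on the small subobjects of $V$ are compatible
by uniqueness, so they combine to give $f$.

Suppose that $M$ is zero in degrees less than $n$, and write $V=\V M$. Put
$W=V^{<n}\oplus D_0V^{n-1}$, so that $DV^{<n}\subset TW$. For $v\in V^{n-1}$ we
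have $D_0v=Dv-\xi$ with $\xi\in T(V^{<n})$, and therefore
$DD_0v=-D\xi\in TW$. Thus $W$ is a subobject. The map $\ev$ kills $V^{<n}$, so
it kills $Dv$ and $\xi$, and hence all of $TW$. Now (\ref{nosub}) gives
$W=0$.\epf

Thus $\V$ is a functor, right adjoint to $T$. It commutes with the regrading
$\langle n\rangle$.

\subsection{Homotopy and exactness}
\begin{propos}\label{homotopy}
For every superconnection $V$, composition with $\ev$ gives a bijection
$[TV,T\V M]\to[TV,M]$.
\end{propos}
\pf It is onto by Theorem~\ref{universal}. Suppose that $f:TV\to T\V M$ is a
morphism with $\ev\circ f=\extd h+hD$ for a homotopy $h$. Form the mapping cone
$C=T\V M\oplus\sigma TV$, where $\sigma$ lowers degrees by one and
\[
\omega\,\sigma y=(-1)^{|\omega|}\sigma(\omega y)\ ,\qquad
\extd(\sigma y)=f(y)-\sigma Dy\ .
\]
Then $C=T(\V M\oplus\sigma V)$ comes from a superconnection, and the inclusion
of $\V M$ in it is strict. There is a morphism $C\to M$ given by $\ev$ on the
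first summand and by $\sigma y\mapsto h(y)$ on the second. Lift it by
Theorem~\ref{universal} to $r:C\to T\V M$. By uniqueness, $r$ is the identity
on $T\V M$. Then $h'(y)=r(\sigma y)$ is a homotopy with $f=Dh'+h'D$.\epf

\begin{cor}\label{hcor}
{\rm(a)} The map $\ev:T\V M\to M$ is an isomorphism on cohomology.

{\rm(b)} If $M=TW$ for a superconnection $W$, then $\ev$ is a homotopy
equivalence.

{\rm(c)} If $g:M\to N$ induces a bijection $[TV,M]\to[TV,N]$ for every
superconnection $V$, then $\V g$ is an isomorphism on cohomology. In particular
$\V M$ is acyclic when $M$ is contractible.
\end{cor}
\pf For (a), use $[\Omega\langle n\rangle,M]=H^n(M)$. By Yoneda's lemma, a
morphism between two modules coming from superconnections is a homotopy
equivalence if it induces bijections on all the $[TV,-]$. This applies to $\ev$
in (b), and to $T\V g$ in (c). Finally, homotopies descend to the quotients by
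$F^1$.\epf

\begin{propos}\label{exact}
The functor $\V$ is exact on bounded below modules.
\end{propos}
\pf As a right adjoint it preserves kernels. Let $g:M\to M''$ be onto, and put
$W=\V M''$. The module
\[
N=\{(m,y)\in M\oplus TW: g(m)=\ev(y)\}
\]
is bounded below and maps onto $TW$. Choose a bounded below free graded
$B$-module $U$ mapping onto $N$, and put $P=G(U)$. We get morphisms $a:P\to M$
and $f:P\to TW$, with $f$ onto and $ga=\ev\circ f$.

We now choose generators of $P$ which make $f$ strict. By Lemma~\ref{Glemma},
$P$ has a homogeneous $\Omega$-basis $p_i$. Since $f(F^1P)=F^1TW$, there are
$\theta_i\in F^1P$, of the same degree as $p_i$, with
$f(p_i-\theta_i)\in1\tens W$. The $\Omega$-linear map $p_i\mapsto\theta_i$
raises the filtration, so it is nilpotent in each degree. Hence the
$p_i-\theta_i$ form another basis. If $Z$ is their $B$-span, then $P=TZ$ makes
$Z$ a superconnection, and $f=Tf_0$ for a strict map $f_0:Z\to W$. Reducing
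modulo $F^1$ shows that $f_0$ is onto.

Let $a_0:Z\to\V M$ be the strict lift of $a$. Both $\V g\circ a_0$ and $f_0$
lift $ga$, so they are equal. Therefore $\V g$ is onto.\epf

\subsection{Comparison with the fibre}
Reducing $\ev$ modulo $F^1$ gives a natural cochain map
$c_M:\V M\to\overline M$.

\begin{theorem}\label{compare}
If $M$ is fibred, then $c_M$ induces isomorphisms
$H^q(\V M)\cong H^q(\overline M)$ in ${}_B\cF$.
\end{theorem}
\pf The induced maps preserve the connections, by naturality in
Proposition~\ref{serre}. It remains to show that the mapping cone of $c_M$ is
acyclic.

Take the two sequences of Proposition~\ref{apart}. They stay exact under
$\overline{(\ \cdot\ )}$, and also under $\V$ by Proposition~\ref{exact}, so
they give short exact sequences of cones. The cone for $TL\langle n\rangle$ is
acyclic by Corollary~\ref{hcor}(b). The cone for $G(U)$ is acyclic because both
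$\V G(U)$ and $\overline{G(U)}$ are, by Lemma~\ref{Glemma} and
Corollary~\ref{hcor}(c). So the cones of $c_M$ and $c_{M''}$ have the same
cohomology.

Repeating this, for any $r$ we may replace $M$ by a fibred module which is zero
in degrees less than $r$. By Theorem~\ref{universal} its cone is zero in
degrees less than $r-1$. As $r$ is arbitrary, the result follows.\epf

\section{Direct images and spectral sequences}
In this section all modules are zero in negative degrees.

\subsection{The direct images}
\begin{defin}
For a module $M$ put $R^qM=H^q(\V M)\in{}_B\cF$. For a differentiable map
$\iota:B\to X$ and $E\in{}_X\cF$, the {\em higher direct images} of $E$ are
\[
R^q_\iota E\,=\,R^q(\Omega^*X\tens_XE)\ .
\]
\end{defin}

In sheaf theory the direct image is right adjoint to the pull back. The pull
back here is the functor $L\mapsto X\tens_BL$ from ${}_B\cF$ to ${}_X\cF$ of
\cite[Theorem~2.9]{BB}. Part (c) below says that $R^q$ is the universal
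extension of fibre cohomology from fibred modules to all modules.

\begin{propos}\label{props}
{\rm(a)} The functor $R^0_\iota:{}_X\cF\to{}_B\cF$ is right adjoint to the pull
back.

{\rm(b)} A short exact sequence of modules gives a long exact sequence of the
$R^q$ in ${}_B\cF$.

{\rm(c)} Let $K$ be a functor from modules to ${}_B\cF$, and let
$\beta_M:H^q(\overline M)\to K(M)$ be a natural transformation defined for
fibred $M$. Then there is a unique natural $\alpha_M:R^qM\to K(M)$, defined for
all $M$, with $\alpha_M=\beta_M\circ H^q(c_M)$ for fibred $M$.
\end{propos}
\pf (a) Put $M=\Omega^*X\tens_XE$. A morphism $X\tens_BL\to E$ in ${}_X\cF$ is
the same as a $B$-linear $\phi:L\to E$ with
$\nabla\phi=(\iota_*\tens\phi)\nabla$, that is, a morphism $TL\to M$. Such
morphisms correspond to strict maps $L\to\V M$. Since $\V M$ is zero in
negative degrees, these are the connection preserving maps from $L$ to the
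kernel of $D_0$ on $(\V M)^0$, which is $R^0M$.

(b) Use Proposition~\ref{exact}. By (\ref{D1}), $D_1$ is a cochain map
$V\to\Omega^1\tens_BV$ which is natural for strict maps, so it commutes with
the connecting maps.

(c) Put $P=T\V M$, so that $H^q(\overline P)=R^qM$, and define
$\alpha_M=K(\ev)\circ\beta_P$. This is natural, and for fibred $M$ the
naturality of $\beta$ gives the required equation. The map $R^qP\to R^qM$
induced by $\ev$ is invertible by Proposition~\ref{homotopy} and
Corollary~\ref{hcor}(c). As $P$ is fibred, this gives uniqueness.\epf

\subsection{The Leray spectral sequence}
\begin{theorem}\label{leray}
Suppose that each $\Omega^pB$ is a flat right $B$-module. For every
differentiable algebra map $\iota:B\to X$ and every $E\in{}_X\cF$ there is a
convergent first quadrant spectral sequence, natural in $E$,
\[
E_2^{p,q}\,=\,H^p(B;R^q_\iota E)\ \Longrightarrow\ H^{p+q}(X;E)\ .
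\]
More generally, for every module $M$ which is zero in negative degrees there is
a natural spectral sequence $H^p(B;R^qM)\Rightarrow H^{p+q}(M)$.

If $M$ is fibred, then from the first page onwards this is isomorphic to the
spectral sequence of Proposition~\ref{serre}. In particular, if $\iota$ is a
differential fibration then $R^q_\iota X\cong H^q(\Xi_0^*X)$ in ${}_B\cF$, and
we obtain the Serre spectral sequence of \cite{BB}.
\end{theorem}
\pf By Theorem~\ref{universal}, $T\V M$ is a fibred module which is zero in
negative degrees. Apply Proposition~\ref{serre} to it. The second page is
$H^p(B;R^qM)$, and the limit is $H^*(M)$ by Corollary~\ref{hcor}(a).

The morphism $\ev$ preserves the filtrations, so it gives a map of spectral
sequences. For fibred $M$ this map is $\id\tens H^q(c_M)$ on $E_1^{p,q}$, which
is an isomorphism by Theorem~\ref{compare}.\epf

By Example~\ref{derham}, the spectral sequences of \cite{BMas} and \cite{BBl}
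are also special cases.

\subsection{Composite maps}
For the unit map $k\to B$ the direct images are just the groups $H^p(B;L)$. So
the next result is a relative form of Theorem~\ref{leray}.

\begin{theorem}\label{composite}
Let $j:C\to B$ and $\iota:B\to X$ be differentiable, and suppose that the
calculi on $C$ and on $B$ both satisfy {\rm(\ref{flat})}. For every
$E\in{}_X\cF$ there is a convergent first quadrant spectral sequence in
${}_C\cF$,
\[
E_2^{p,q}\,=\,R^p_j(R^q_\iota E)\ \Longrightarrow\ R^{p+q}_{\iota j}E\ .
\]
\end{theorem}
\pf We use subscripts to show the base, and regard modules over $\Omega^*B$ as
modules over $\Omega^*C$ through $j_*$. Put $M=\Omega^*X\tens_XE$ and
$P=T_B\V_BM$. For a superconnection $W$ over $C$, the module
\[
\Omega^*B\tens_{\Omega^*C}T_CW\,=\,T_B(B\tens_CW)
\]
comes from a superconnection over $B$. Extension and restriction of scalars are
adjoint on homotopy classes, so Proposition~\ref{homotopy} shows that
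$[T_CW,P]\to[T_CW,M]$ is bijective. By Corollary~\ref{hcor}(c),
$R^n_CP\cong R^n_CM=R^n_{\iota j}E$.

Repeated use of Proposition~\ref{apart} over $B$ gives submodules
$0=N_{-1}\subset N_0\subset N_1\subset\cdots$ of $P$. Here $P/N_q$ is zero in
degrees at most $q$, and $N_q/N_{q-1}$ contains
$T_B(R^q_\iota E)\langle q\rangle$ with contractible quotient. That quotient is
also contractible over $C$, so
\[
R^{p+q}_C(N_q/N_{q-1})\,\cong\,R^p_C\big(T_B(R^q_\iota E)\big)
\,=\,R^p_j(R^q_\iota E)\ .
\]
The long exact sequences of the pairs $N_{q-1}\subset N_q$ form an exact couple
in ${}_C\cF$. Its first differential takes $(p,q)$ to $(p+2,q-1)$, so we number
its pages from two. By Theorem~\ref{universal}, $R^n_CN_q\to R^n_CP$ is an
isomorphism for $q\ge n$, and this gives convergence.\epf

\section{Calculating the direct images}\label{seccalc}
The definition of $\V$ is not meant for calculation. For the usual finitely
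generated calculi, any suitable resolution can be used instead.

\subsection{Resolutions by fibred modules}
Let $M$ be zero in negative degrees. We consider exact sequences of modules
\begin{equation}\label{resol}
\cdots\stackrel{\partial}{\longrightarrow}P_1
\stackrel{\partial}{\longrightarrow}P_0\longrightarrow M\longrightarrow0
\end{equation}
in which $P_s$ is fibred and zero in degrees less than $s$. These always exist.
The morphism $G(M)\to M$ is onto and is bijective in the lowest degree, and we
can repeat the construction on its kernel. Let $P$ be the total module of the
$P_s$, formed with the usual signs and with products, so that
$P^n=\prod_sP_s^{n+s}$.

\begin{propos}\label{resolution}
If each $\Omega^p$ is a finitely generated projective right $B$-module, then
$P$ is fibred, $\overline P^{\,n}=\prod_s\overline{P_s}^{\,n+s}$, and
$R^qM\cong H^q(\overline P)$ in ${}_B\cF$.
\end{propos}
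\pf Each $\Omega^p\tens_B-$ is exact and commutes with products. For families
of modules which are zero in negative degrees, only finitely many $p$ occur in
each degree. So $T$, $F^p$ and $\gr^p$ commute with products of such families,
which gives the first two statements. It also shows that the limit of a tower
of superconnections which are zero in negative degrees is calculated on the
underlying graded $B$-modules.

The kernel $K$ of the surjection $P\to M$ is the total module of the exact
complex $\cdots\to P_2\to P_1\to\partial P_1\to0$. For $r\ge1$ let $K_r$ be the
total module of
\[
0\to P_r/\partial P_{r+1}\to P_{r-1}\to\cdots\to P_1\to\partial P_1\to0\ ,
\]
and put $K_0=0$. Then $K=\varprojlim K_r$. Each $K_{r+1}\to K_r$ is onto, and
its kernel is the cone of an isomorphism, so is contractible.

By Corollary~\ref{hcor}(c) and Proposition~\ref{exact}, the $\V K_r$ form a
tower of surjections of acyclic complexes. Its limit is therefore acyclic, and
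this limit is $\V K$ because $\V$ is a right adjoint. Hence $R^qM\cong R^qP$,
and Theorem~\ref{compare} finishes the proof.\epf

\subsection{Example: Maps to the line}
Let $B=k[t]$ in characteristic zero, with the usual calculus. A superconnection
has $Dv=D_0v+\extd t\tens\partial v$, where $[\partial,t]=1$ and $D_0$ is a
differential commuting with $t$ and $\partial$. A morphism $TV\to M$ is a
$B$-linear $\phi:V\to M$ with $\extd\phi=\phi D_0+\extd t\,\phi\partial$.

We claim that $\V M$ is the space $M[[u]]$ of formal power series, taken in each
degree. The generator of $B$ acts as $t+u$, and
\[
\partial=\partial_u\ ,\qquad D_0=\extd-\extd t\,\partial_u\ ,\qquad
\ev(m(u))=m(0)\ .
\]
Indeed the only lift of $\phi$ which commutes with $\partial$ is
$v\mapsto\sum_s\phi(\partial^sv)\,u^s/s!$. It is $B$-linear because
$\partial^st=t\partial^s+s\partial^{s-1}$, and it commutes with $D_0$ by the
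equation for $\phi$. So for any differentiable $\iota:k[t]\to X$, however
singular $g=\iota(t)$ may be,
\[
R^q_\iota X\,=\,H^q\big(\Omega^*X[[u]],\ \extd-\extd g\wedge\partial_u\big)\ .
\]
For $X=k$ and $g=0$, the fibre cohomology $k[t]/(t)$ has no connection. The
direct image is $R^0_\iota X=k[[t]]$, and Theorem~\ref{leray} becomes the formal
Poincar\'e lemma. Thus the direct images see a formal neighbourhood of the
fibre, and they need not be finitely generated.

\subsection{Example: Finite posets}
For a finite poset $Y$ let $B$ be the algebra of functions on $Y$. Let
$\Omega^n$ be the functions on chains $y_0<\dots<y_n$, with the cup product and
the simplicial differential. In this calculus functions do not commute with
forms. A flat connection is a functor $y\mapsto L_y$ on $Y$, with
\[
(\nabla l)(y_0,y_1)\,=\,l(y_1)-\tau_{y_0y_1}l(y_0)
\]
in terms of the transition maps $\tau$, and $TL$ is the standard complex
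calculating $\varprojlim^pL$.

An order preserving map $f:Z\to Y$ gives a differentiable $\iota:B\to X$. This
need not be a fibration, as is shown by the inclusion of the top point of
$\{0<1\}$. Writing $U_y=\{y':y'\ge y\}$, we claim that
\begin{equation}\label{stalk}
(R^q_\iota E)_y\,\cong\,H^q(f^{-1}U_y;E)\ .
\end{equation}
These are the stalks of the classical direct images, for the topology in which
$U_y$ is the smallest neighbourhood of $y$.

To prove this, let $e$ be the characteristic function of $Y\setminus U_y$. Then
$\extd e=e\,\extd e$, so $\Gamma M=M/eM$ is a complex for each module $M$. The
functor $\Gamma$ is exact and preserves products and homotopies. For
$M=\Omega^*X\tens_XE$ it gives the complex calculating the right hand side of
(\ref{stalk}).

Take $P$ as in Proposition~\ref{resolution}. The tower $K_r$ in its proof shows
that $\Gamma P\to\Gamma M$ is an isomorphism on cohomology. As $P$ is fibred,
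the filtration of $\Gamma P$ gives a spectral sequence with
$E_2^{p,q}=\varprojlim^p_{U_y}H^q(\overline P)$. Since $U_y$ has least element
$y$, this is $H^q(\overline P)_y$ for $p=0$, and is zero otherwise. This proves
(\ref{stalk}).

\section{Equivariant maps as fibrations}
Classically, an equivariant map onto a homogeneous space is a fibre bundle. We
now prove a noncommutative version, so that in this case the direct images are
given by ordinary fibre cohomology.

Let $X$ be a Hopf algebra with a bicovariant calculus, meaning that the
coproduct extends to a map $\Delta_*:\Omega^*X\to\Omega^*X\tens\Omega^*X$ of
differential graded algebras. The counit $\epsilon$ is extended by zero on forms
of positive degree. Let $B\subset X$ be a subalgebra with
$\Delta B\subset X\tens B$, and let $\Omega^*B\subset\Omega^*X$ be the calculus
which it generates. Then $\Delta_*\Omega^*B\subset\Omega^*X\tens\Omega^*B$. Put
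$B^+=B\cap\ker\epsilon$.

\subsection{Hopf modules over the base}
Write ${}^X\mathcal M_B$ for the category of left $X$-comodules and right
$B$-modules in which the coaction sends $nb$ to
$n_{[-1]}b_{(1)}\tens n_{[0]}b_{(2)}$. Define ${}^X_B\mathcal M$ similarly. We
use the fundamental theorem \cite[Theorem~4.1.1]{Sw}, that a Hopf module over
$X$ itself is the free module on its coinvariants.

\begin{defin}
We call $B$ {\em admissible} if $X$ is faithfully flat as a right $B$-module,
and every object of ${}^X\mathcal M_B$ is flat as a right $B$-module.
\end{defin}

The following is contained in a theorem of Skryabin \cite[Theorem~8.6]{Skr}. We
include a proof.

\begin{lemma}\label{adm}
Suppose that $X$ is faithfully flat over $B$ on both sides. If the coalgebra
$X/XB^+$ is cosemisimple, or if $B$ has finite weak global dimension, then $B$
is admissible.
\end{lemma}
\pf For $N\in{}^X\mathcal M_B$, the tensor product coaction makes $N\tens_BX$ a
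Hopf module over $X$. So it is free over $X$, and flat over $B$. By faithful
flatness, $N\to N\tens_BX$ is an injection in ${}^X\mathcal M_B$.

Takeuchi's theorem \cite[Theorem~1]{Tak} says that, when $X$ is left faithfully
flat over $B$, the functor $N\mapsto N/NB^+$ is an equivalence from
${}^X\mathcal M_B$ to left $X/XB^+$-comodules. So in the first case the
injection splits. In the second case its cokernel $N_1$ is again in
${}^X\mathcal M_B$, and ${\rm Tor}^B_i(N,-)\cong{\rm Tor}^B_{i+1}(N_1,-)$ for
$i\ge1$. Iterating this gives ${\rm Tor}_1^B(N,-)=0$.\epf

\begin{remark}\label{cosemi}
Let $C$ be a cosemisimple quotient coalgebra of $X$ by a left ideal, and put
$B=X^{{\rm co}C}$. Then $X$ is faithfully coflat over $C$ on both sides. By the
Takeuchi--Masuoka correspondence (see \cite[Theorem~1.7]{Skr}), this implies
that $X$ is faithfully flat over $B$ on both sides and that $C=X/XB^+$. So $B$
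is admissible.

This covers every base in \cite[Theorem~10.5]{BB}, since a Hopf algebra with a
normalised integral is cosemisimple. It also covers the generic Podle\'s spheres
\cite{MS}. We do not know whether faithful flatness alone implies admissibility;
compare the question of Masuoka discussed in \cite{Skr}.
\end{remark}

\subsection{The fibration condition}
Let $A$ be an algebra with a calculus, and with a left coaction
$\lambda:A\to X\tens A$ which is a differentiable algebra map. Let
$\iota:B\to A$ be differentiable and $X$-colinear. As the calculi are generated
in degree zero, $\lambda_*$ is coassociative and counital, and
$\lambda_*\iota_*=(\id\tens\iota_*)\Delta_*$. For example, $A$ can be $X$, or any
left coideal subalgebra between $B$ and $X$.

\begin{theorem}\label{equivariant}
If $B$ is admissible, then for every bicovariant calculus on $X$ the calculus
$\Omega^*B$ satisfies {\rm(\ref{flat})}, and every $\iota:B\to A$ as above is a
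differential fibration.
\end{theorem}
\pf Write $\xi\mapsto\xi_{[0]}\tens\xi_{[1]}$ for the component of $\Delta_*$ in
$\Omega^pX\tens X$, and let $\Lambda\subset\Omega^pX$ be the coinvariants of this
right coaction. The map $r(\xi)=\xi_{[0]}S(\xi_{[1]})$ takes values in
$\Lambda$, and $r(\xi x)=r(\xi)\epsilon(x)$ for $x\in X$. By the fundamental
theorem,
\[
\chi:\Omega^pX\to\Lambda\tens X\ ,\qquad
\chi(\xi)=r(\xi_{[0]})\tens\xi_{[1]}\ ,
\]
is a right $X$-module isomorphism, inverse to the product. It takes $\Omega^pB$
into $\Lambda\tens B$.

The left and right coactions on $\Omega^pX$ commute, so $\Lambda$ is a left
subcomodule. Thus $\Omega^pB\subset\Lambda B$ is an inclusion in
${}^X\mathcal M_B$. By admissibility, both $\Omega^pB$ and $\Lambda B/\Omega^pB$
are flat right $B$-modules. The first gives (\ref{flat}). The second shows that,
for $M=\Omega^*A$, the following map is injective:
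\begin{equation}\label{chi}
\chi\tens\id:\Omega^pB\tens_B\overline M\longrightarrow
(\Lambda\tens B)\tens_B\overline M=\Lambda\tens\overline M\ .
\end{equation}

Define $\delta:M\to\Lambda\tens\overline M$ by applying $\lambda_*$, taking the
component in $\Omega^pX\tens M$, and then applying $r$ to the first factor and
the quotient map to the second. For $\omega\in\Omega^{p'}B$ and $m\in M$ we have
\[
\lambda_*(\iota_*\omega\wedge m)\,=\,
(\id\tens\iota_*)(\Delta_*\omega)\wedge\lambda_*m\ .
\]
Those terms of $\Delta_*\omega$ whose second factor has positive degree are
killed in $\overline M$. The others have first factor of degree $p'$. So $\delta$
vanishes on $F^{p+1}M$. For $p'=p$, only the component $m_{[-1]}\tens m_{[0]}$ of
$\lambda_*m$ in $X\tens M$ contributes, and
\[
\delta(\iota_*\omega\wedge m)\,=\,
r(\omega_{[0]}m_{[-1]})\tens\omega_{[1]}[m_{[0]}]\,=\,
r(\omega_{[0]})\tens\omega_{[1]}[m]\ .
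\]
Hence $\delta\Theta_p$ is the injection (\ref{chi}). So the surjection
$\Theta_p$ is bijective.\epf

\subsection{The second page}
The counit is a classical point of $B$, and the de Rham complex of the fibre
over it is
\[
\Omega_{\rm fib}A\,=\,k\tens_{\Omega^*B}\Omega^*A\ .
\]
The case $A=X$ plays the part of the isotropy group. As in the classical case,
there is no monodromy when the isotropy is connected.

\begin{theorem}
In Theorem~\ref{equivariant}, suppose that $H^0(\Omega_{\rm fib}X)$ is one
dimensional. Then $R^q_\iota A\cong B\tens H^q(\Omega_{\rm fib}A)$ with the
connection $\extd\tens\id$, and the spectral sequence is
\[
E_2^{p,q}\,=\,H^p_{dR}(B)\tens H^q(\Omega_{\rm fib}A)\ \Longrightarrow\
H^{p+q}_{dR}(A)\ .
\]
\end{theorem}
\pf Put $\Phi N=N/B^+N$ for $N\in{}^X_B\mathcal M$. The fundamental theorem
gives a natural isomorphism $X\tens_BN\cong X\tens\Phi N$. By faithful flatness,
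$\Phi$ is exact and reflects isomorphisms. The complex $\overline{\Omega^*A}$
lies in ${}^X_B\mathcal M$, and $\Phi$ takes it to $\Omega_{\rm fib}A$. So
$\Phi H^q(\overline{\Omega^*A})=H^q(\Omega_{\rm fib}A)$, and likewise for $X$.

The counit induces an isomorphism $H^0(\Omega_{\rm fib}X)\to k$, since it sends
$[1]$ to $1$. Therefore the map $B\to H^0(\overline{\Omega^*X})$ becomes an
isomorphism under $\Phi$. As it preserves the connections, it is an isomorphism
in ${}_B\cF$.

Place $W=H^q(\Omega_{\rm fib}A)$ in degree $q$, and choose a cochain map
$\Omega_{\rm fib}A\to W$ which induces the identity on $H^q$. Let
$\pi:\Omega^*A\to W$ be its composite with the quotient map. Then
$\pi(\iota_*\omega\wedge m)=\epsilon(\omega)\pi(m)$, so
\[
\psi=(\id\tens\pi)\lambda_*:\Omega^*A\to\Omega^*X\tens W
\]
is a morphism of fibred $\Omega^*B$-modules. By coassociativity it is colinear,
where $X$ coacts on the first factor of the target. It therefore induces a map
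\[
H^q(\overline{\Omega^*A})\longrightarrow H^0(\overline{\Omega^*X})\tens W
\]
which is a morphism in both ${}_B\cF$ and ${}^X_B\mathcal M$. Under $\Phi$ this
becomes a map $W\to H^0(\Omega_{\rm fib}X)\tens W$. Its composite with the
isomorphism $\epsilon\tens\id$ is the identity, because
$(\epsilon\tens\id)\psi=\pi$. Hence $H^q(\overline{\Omega^*A})\cong B\tens W$ in
${}_B\cF$, and Theorem~\ref{leray} gives the result.\epf

\end{document}
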